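\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\bP}{{\bf P}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\Oscr}{{\mathcal O}}
\newcommand{\Vscr}{{\mathcal V}}
\newcommand{\Wscr}{{\mathcal W}}
\newcommand{\Iscr}{{\mathcal I}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\nxt}{{\rm next}}
\newcommand{\prv}{{\rm prev}}
\newcommand{\snext}{{\rm snext}}
\newcommand{\sprev}{{\rm sprev}}
\DeclareMathOperator{\rk}{rk}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}

\begin{document}
\title[Descendants of a Richardson orbital variety]
{\bf A short proof of Melnikov's theorem on the descendants of a Richardson orbital variety}
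\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital varieties of $\gsl_n$ are indexed by standard Young tableaux, and
every standard nilradical is the closure of one of them. A.~Melnikov found the
tableaux of the maximal orbital varieties among the others that lie in the
nilradical. We give a short proof of her theorem by linear algebra. A rank
identity produces a list of candidates. Each candidate is recognized by the
smallest diagonal block on which it degenerates, and a reflection in the
antidiagonal then shows which candidates must be discarded.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\gn\subset\gsl_n(\Co)$ be the algebra of strictly upper triangular
matrices. An \emph{orbital variety} is an irreducible component of
$\Oscr\cap\gn$, where $\Oscr$ is a nilpotent orbit. Given an orbital variety
$\Vscr$, consider the orbital varieties $\Wscr\ne\Vscr$ contained in
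$\ov\Vscr$. Those whose closures are maximal under inclusion are the
(geometric) \emph{descendants} of $\Vscr$.

A set $\Iscr$ of simple roots determines a standard parabolic subalgebra. Its
nilradical $\gm$ is the closure of an orbital variety $\Vscr_\Iscr$, called a
\emph{Richardson orbital variety}. A.~Melnikov \cite[Theorem 2.6]{M2}
determined the descendants of $\Vscr_\Iscr$ for all $n$ and $\Iscr$. We state
her theorem in \ref{2.4}. The purpose of this paper is to give a simpler proof
of it.

\subsection{}\label{1.2}
We know of two earlier approaches. The proof in \cite{M2} builds on the theory
of the induced Duflo order from \cite{M1}. It uses inductions on $n$ through
jeu de taquin, and it computes by Robinson--Schensted insertion how the diagram
involution acts on the relevant tableaux.

K.~Baur and L.~Hille \cite{BH} found the irreducible components of the
complement of the dense parabolic orbit in $\gm$. These are the closures of
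the descendants (see \ref{3.5}). They define loci by the ranks of powers of
diagonal blocks, and remove the redundant ones by a sequence of inclusion
lemmas with several cases. They then obtain irreducibility by identifying the
remaining loci with varieties attached to tableaux in earlier work of Hille.

\subsection{}\label{1.3}
We borrow from both. From \cite{M2} we take the list of candidates, the idea of
looking at the first place where genericity fails, the comparison of shapes,
and the use of the diagram involution. From \cite{BH} we take the complement of
the dense orbit, the ranks of diagonal blocks, and the indexing by pairs $s<t$.

The simplification comes from two points. First, the rank identity \ref{3.2}
turns each candidate into the condition that a single rectangular matrix of
independent variables is not of full rank. Its irreducibility and dimension are
then evident. Second, by \ref{3.6} the pair $(s,t)$ can be read off from the
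variety in a way that is symmetric under the involution. Hence the condition
for being a descendant follows by reflecting the condition for being a
candidate. We never have to construct an inclusion between two candidates, or
to compute the involution on a tableau. The proof needs no induction and no
tableau algorithm, and it treats the two families in the theorem together. It
uses the classical facts listed in \ref{2.1} and no result of
\cite{M1,M2,BH}.

\subsection{}\label{1.4}
Section 2 sets up the notation and states the theorem. Section 3 proves it.
In Section 4 we compare the outcome with \cite{BH}, and use the same rank
identity to reprove that $\gm$ is a union of orbital varieties. An index of
notation closes the paper.

\section{\bf Tableaux and the statement of the theorem}

\subsection{}\label{2.1}
Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\Co^n$ and let $F_j$ be
the span of $\eps_1,\ldots,\eps_j$. The \emph{diagram} of a nilpotent operator
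$x$ is the Young diagram whose rows are the sizes of its Jordan blocks. Thus
$\rk x^k$ is the number of boxes to the right of column $k$. Let $\Oscr_\lam$
be the orbit with diagram $\lam$.

For a standard tableau $T$ with $n$ boxes, let $X_T$ be the set of $x\in\gn$
such that, for every $j$, the diagram of $x|_{F_j}$ is the one filled by
$1,\ldots,j$ in $T$. These sets partition $\gn$. We use the following facts.
\begin{itemize}
\item[(A)] For $T$ of shape $\lam$ put $\Vscr_T:=\ov{X_T}\cap\Oscr_\lam$. Then
$T\mapsto\Vscr_T$ is a bijection from standard tableaux onto orbital
varieties, and
$$\dim\Vscr_T=\tfrac12\dim\Oscr_\lam=\dim\gn-\sum_r(r-1)\lam_r.$$
\item[(B)] If $\Oscr_\mu\subset\ov\Oscr_\lam$, then
$\mu_1+\cdots+\mu_r\leq\lam_1+\cdots+\lam_r$ for all $r$.
\item[(C)] The dimension of the centralizer in $\GL_n$ of a nilpotent matrix is
the sum of the squares of the column lengths of its diagram.
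\item[(D)] Call a $p\times q$ matrix \emph{deficient} if its rank is less than
$\min(p,q)$. The deficient matrices form an irreducible variety of codimension
$|p-q|+1$.
\end{itemize}
Fact (A) is the Spaltenstein--Steinberg parametrization \cite{Sp,St}, in its
usual translation from flags to matrices; see also \cite[\S2]{vL}. By \cite{St}
it agrees with the Robinson--Schensted labelling used in \cite{M2}. For (B) and
(C) see \cite[Chapter 6]{CM}, and for (D) see \cite[Lecture 12]{H}.

Define $e_T\in\gn$ by $e_T\eps_j=\eps_i$ if $i$ is the left neighbour of $j$ in
$T$, and $e_T\eps_j=0$ if $j$ is in the first column. The Jordan strings of
$e_T$ are the rows of $T$, so $e_T\in X_T$.

\subsection{}\label{2.2}
Fix a subset $\Iscr$ of the simple roots $\al_1,\ldots,\al_{n-1}$. Cut
$1,\ldots,n$ between $j$ and $j+1$ whenever $\al_j\notin\Iscr$. The resulting
intervals $C_1,\ldots,C_l$ are the \emph{chains}. Put $c_i:=|C_i|$,
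$\si_i:=c_1+\cdots+c_i$ and $V_i:=F_{\si_i}$, with $V_0=0$. Let
$\bP\subset\GL_n$ be the stabilizer of the flag $(V_i)$. Then
$$\gm=\{x\ |\ xV_i\subset V_{i-1}\ \text{for}\ 1\leq i\leq l\}.$$

Let $T_\Iscr$ be the standard tableau in which the $r$-th element of every
chain lies in row $r$. Its column lengths are $c_1,\ldots,c_l$ in some order.
Put $e:=e_{T_\Iscr}$.

Let $\tau(T)$ be the set of $\al_j$ such that $j+1$ lies in a lower row of $T$
than $j$, or equivalently in a column weakly to the left of $j$. So
$\tau(T)\supseteq\Iscr$ means that the column number weakly decreases along
each chain. The next lemma is well known.

\begin{lemma}
If $\tau(T)\supseteq\Iscr$, then $X_T\subset\gm$.
\end{lemma}
\begin{proof}
For $x\in X_T$, the dimension of $F_j\cap\ker x^k$ is the number of entries
$\leq j$ in the first $k$ columns of $T$. Let $j\in C_t$ lie in column $k$.
Then some $v_j\in F_j\setminus F_{j-1}$ satisfies $x^kv_j=0$. No entry $\leq j$
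of $C_t$ lies in the first $k-1$ columns, so
$xv_j\in F_j\cap\ker x^{k-1}\subset V_{t-1}$. Since the $v_j$ with
$j\leq\si_t$ span $V_t$, we get $x\in\gm$.
\end{proof}

By (A) and (C), $\dim\Vscr_{T_\Iscr}=\frac12(n^2-\sum c_i^2)=\dim\gm$. Hence
$\Vscr_\Iscr=\Vscr_{T_\Iscr}$.

\subsection{}\label{2.3}
As in \cite{M2}, with subscripts standing for ``left'' and ``right'', put
\begin{align*}
\nxt_l(t)&:=\min\{c_i\ |\ i<t,\ c_i\geq c_t\},\\
\sprev_l(t)&:=\max\{c_i\ |\ i<t,\ c_i<c_t\},\\
\snext_r(t)&:=\min\bigl(\{c_i\ |\ i>t,\ c_i>c_t\}\cup\{n\}\bigr),\\
\sprev_r(t)&:=\max\bigl(\{c_i\ |\ i>t,\ c_i<c_t\}\cup\{0\}\bigr).
\end{align*}
Two tableaux are obtained from $T_\Iscr$ by moving entries of $C_t$. All other
entries keep their rows, and each row is then written in increasing order.
\begin{itemize}
\item $T_\Iscr(t,\nxt)$ is defined if $\nxt_l(t)$ exists. The last entry of
$C_t$ moves to row $\nxt_l(t)+1$.
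\item $T_\Iscr(t,\prv)$ is defined if $\sprev_l(t)$ exists and $c_i\ne c_t$ for
all $i<t$. The entries of $C_t$ in rows $\sprev_l(t),\ldots,c_t$ each move down
one row.
\end{itemize}

\subsection{}\label{2.4}
Here is the result to be proved. In it, $t$ ranges over the indices for which
the tableau in question is defined.

\begin{theorem}[Melnikov]
The descendants of $\Vscr_\Iscr$ are exactly the orbital varieties of the
following tableaux:
\begin{itemize}
\item[(i)] $T_\Iscr(t,\nxt)$, where $\nxt_l(t)=c_t$ or
$c_t<\nxt_l(t)<\snext_r(t)$;
\item[(ii)] $T_\Iscr(t,\prv)$, where $\sprev_r(t)<\sprev_l(t)$.
\end{itemize}
\end{theorem}

\subsection{}\label{2.5}
We restate the theorem symmetrically. For a pair $1\leq s<t\leq l$ we always
write
$$a:=\min(c_s,c_t),\qquad b:=\max(c_s,c_t).$$
Consider two conditions on $(s,t)$, each the mirror image of the other:
\begin{itemize}
\item[(L)] if $i<t$ and $c_i\in[a,b]$, then $i\leq s$ and $c_i=c_s$;
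\item[(R)] if $i>s$ and $c_i\in[a,b]$, then $i\geq t$ and $c_i=c_t$.
\end{itemize}
Call $(s,t)$ a \emph{left pair} if it satisfies (L). For a left pair, let
$T_{s,t}$ be obtained from $T_\Iscr$ by placing the entries of $C_t$, from top
to bottom, in the rows
$$\bigl(\{1,\ldots,c_t\}\setminus\{a\}\bigr)\cup\{b+1\}.$$
Its shape is that of $T_\Iscr$ with one box moved from row $a$ to row $b+1$.

The tableau $T_{s,t}$ is standard. Indeed, enter $1,\ldots,n$ in order. Each
number goes to the first row or to the row just under that of its predecessor,
except for the $a$-th element of $C_t$. That element goes to row $c_s+1$, which
is shorter than row $c_s$ at that moment because of $C_s$. Clearly
$\tau(T_{s,t})\supseteq\Iscr$.

Condition (L) requires $s$ to be the last index before $t$ with chain length
$c_s$. Granted this, the definitions translate as follows.
\begin{itemize}
\item For $c_s\geq c_t$, (L) says that $c_s=\nxt_l(t)$. Then
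$T_{s,t}=T_\Iscr(t,\nxt)$, and (R) says that no $i>t$ has $c_t<c_i\leq c_s$.
This is the condition in \ref{2.4}(i).
\item For $c_s<c_t$, (L) says that $c_s=\sprev_l(t)$ and $c_i\ne c_t$ for
$i<t$. Then $T_{s,t}=T_\Iscr(t,\prv)$, and (R) says that no $i>t$ has
$c_s\leq c_i<c_t$. This is the condition in \ref{2.4}(ii).
\end{itemize}
So Theorem \ref{2.4} asserts that \emph{the descendants of $\Vscr_\Iscr$ are
the $\Vscr_{T_{s,t}}$ for which $(s,t)$ satisfies both {\rm(L)} and {\rm(R)}.}

For instance, take the chain lengths $(2,4,3,1)$ considered in \cite{M2}. The
left pairs are $(1,2)$, $(1,3)$, $(2,3)$ and $(1,4)$. Only $(1,2)$ violates
(R), so the descendants are given by
$$T_{1,3}=\begin{smallmatrix}1&3&7&10\\2&4\\5&8\\6&9\end{smallmatrix}\,,\qquad
T_{2,3}=\begin{smallmatrix}1&3&7&10\\2&4&8\\5\\6\\9\end{smallmatrix}\,,\qquad
T_{1,4}=\begin{smallmatrix}1&3&7\\2&4&8\\5&9&10\\6\end{smallmatrix}\,.$$

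\section{\bf Proof of the theorem}

\subsection{}\label{3.1}
For $x\in\gm$ and $1\leq u\leq v\leq l$, let $x_{u,v}$ be the diagonal block of
$x$ with rows and columns in $C_u\cup\cdots\cup C_v$, that is, the operator
induced on $V_v/V_{u-1}$. It lies in the nilradical $\gm_{u,v}$ with chain
lengths $c_u,\ldots,c_v$. Call an element of $\gm_{u,v}$ \emph{Richardson} if
its diagram has column lengths $c_u,\ldots,c_v$ in some order. The element
$e_{u,v}$ is Richardson, since its $r$-th Jordan string has length
$\#\{i\in[u,v]\ |\ c_i\geq r\}$.

By (C), the $\bP$-orbit of a Richardson element of $\gm$ has dimension at least
$\dim\bP-\sum c_i^2=\dim\gm$, so it is open. Thus the Richardson elements of
$\gm$ form the single open orbit $\bP e$; this is the type $A$ case of
\cite{R}. The same applies to $\gm_{u,v}$ and its parabolic group, which is a
quotient of $\bP$. By equivariance, \emph{$x\mapsto x_{u,v}$ maps the
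Richardson elements of $\gm$ onto those of $\gm_{u,v}$.} Likewise for the
passage from any block to a smaller one. Put
$$N_{u,v}:=\{x\in\gm\ |\ x_{u,v}\ \text{is not Richardson}\},\qquad N:=N_{1,l}.$$
These sets are closed and $\bP$-stable, they increase with the interval
$[u,v]$, and $N_{u,u}=\emptyset$.

\subsection{}\label{3.2}
For a matrix $A$, let $A_d$ denote the matrix formed by its first $d$ rows. The
case $q=1$ of the next lemma is the familiar computation behind (A); compare
\cite[\S1]{vL}.

\begin{lemma}
Let $y$ be a nilpotent operator on $U$ whose diagram has column lengths
$d_1\geq d_2\geq\cdots$, continued by zeros. Let $v_1,\ldots,v_{d_1}$ generate
the strings of a Jordan basis, longer strings first. Let $z$ be an operator on
$U\oplus\Co^q$ that extends $y$ and has image in $U$. Let $A$ be the matrix of
the induced map $\Co^q\to U/yU$ in the basis $(v_r)$. Then for $k\geq1$
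$$\rk z^k=\rk y^k+\rk A_{d_k}.$$
\end{lemma}
\begin{proof}
The image of $z^k$ is $y^kU+y^{k-1}z\Co^q$. The map $U/yU\to y^{k-1}U/y^kU$
induced by $y^{k-1}$ sends $v_1,\ldots,v_{d_k}$ to a basis and kills the other
$v_r$.
\end{proof}

\subsection{}\label{3.3}
For $t\geq2$ consider the affine space
$$S_t:=\{x\in\gm\ |\ x_{1,t-1}=e_{1,t-1}\}.$$
By \ref{3.1}, $\bP S_t=\gm\setminus N_{1,t-1}$. For $r\leq\max_{i<t}c_i$, let
$j_r$ be the last entry $\leq\si_{t-1}$ in row $r$ of $T_\Iscr$. For
$x\in S_t$, let $A(x)$ be the submatrix of $x$ with rows $j_1,j_2,\ldots$, in
this order, and columns $C_t$. Its entries are independent coordinate functions
on $S_t$. Since $A(e)$ has ones on the diagonal and zeros elsewhere, every
$A_d(e)$ has full rank.

Let $u<t$. The Jordan strings of $e_{u,t-1}$, longer ones first, are generated
by an initial segment of $\eps_{j_1},\eps_{j_2},\ldots$. So \ref{3.2} applies to
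$x_{u,t}$ and to $e_{u,t}$ with $y=e_{u,t-1}$, and gives, for $x\in S_t$,
$$\rk e_{u,t}^k-\rk x_{u,t}^k=\min(d_k,c_t)-\rk A_{d_k}(x).\eqno{(*)}$$
Here $d_1\geq d_2\geq\cdots$ are $c_u,\ldots,c_{t-1}$ in decreasing order,
continued by zeros. The ranks of the powers determine the diagram. Therefore,
for $x\in S_t$,
$$x\in N_{u,t}\iff A_{c_i}(x)\ \text{is deficient for some}\ i\in[u,t-1].
\eqno{(**)}$$

\subsection{}\label{3.4}
Let $(s,t)$ be a left pair and put $k:=1+\#\{i<t\ |\ c_i>b\}$. By (L), $c_s$ is
the $k$-th term of $c_1,\ldots,c_{t-1}$ in decreasing order. Define
$$Y_{s,t}:=\{x\in\gm\setminus N_{1,t-1}\ |\ \rk x_{1,t}^k<\rk e_{1,t}^k\},
\qquad Z_{s,t}:=\ov{Y_{s,t}}.$$
The set $Y_{s,t}$ is $\bP$-stable, and membership in it depends only on
$x_{1,t}$. By \ref{3.3}$(*)$ with $u=1$,
$$Y_{s,t}\cap S_t=\{x\in S_t\ |\ A_{c_s}(x)\ \text{is deficient}\},\qquad
Y_{s,t}=\bP(Y_{s,t}\cap S_t).$$
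In particular $Z_{s,t}\subset N_{s,t}$, by \ref{3.3}$(**)$.

\begin{prop}
For $T=T_{s,t}$ one has $X_T\subset Y_{s,t}$ and $\ov\Vscr_T=Z_{s,t}$.
\end{prop}
\begin{proof}
Let $x\in X_T$. Then $x\in\gm$ by \ref{2.2}, and $x_{1,t-1}$ is Richardson
because $T$ and $T_\Iscr$ agree on the first $t-1$ chains. The diagram of
$x_{1,t}$ is that of $e_{1,t}$ with one box moved from row $a$ to row $b+1$.
Before the move, row $b+1$ has $k-1$ boxes. Row $a$ has at least two more,
coming from $C_s$ and $C_t$. So the box moves into column $k$ from the right,
the rank of the $k$-th power drops, and $x\in Y_{s,t}$.

By (D), $Y_{s,t}\cap S_t$ is irreducible of codimension $b-a+1$ in $S_t$. Its
$\bP$-translates are the fibres of the projection of $Y_{s,t}$ onto the open
orbit in $\gm_{1,t-1}$. As $\bP$ is connected, $Y_{s,t}$ is irreducible of
codimension $b-a+1$ in $\gm$. By (A), moving a box from row $a$ to row $b+1$
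gives $\dim\Vscr_T=\dim\gm-(b-a+1)$ as well. Hence the closures coincide.
\end{proof}

\subsection{}\label{3.5}
These candidates cover $N$.

\begin{prop}
$N$ is the union of the $Z_{s,t}$ over all left pairs. The closures of the
descendants of $\Vscr_\Iscr$ are the irreducible components of $N$.
\end{prop}
\begin{proof}
We have seen that $Z_{s,t}\subset N$. Conversely, let $x\in N$ and take the
least $t$ with $x\in N_{1,t}$. Then $t\geq2$, and after conjugating by $\bP$ we
may assume $x\in S_t$. By \ref{3.3}$(**)$, $A_{c_i}(x)$ is deficient for some
$i<t$. Then $A_d(x)$ is deficient for every $d$ between $c_i$ and $c_t$
inclusive. Indeed, if $c_i\leq c_t$ its rows are dependent, and if
$c_i\geq c_t$ its columns are dependent. Among these $d$, choose the one
nearest to $c_t$ that occurs in $c_1,\ldots,c_{t-1}$, and let $s<t$ be its last
occurrence. Then $(s,t)$ is a left pair and $x\in Y_{s,t}$.

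An orbital variety in $\gm$ other than $\Vscr_\Iscr$ has smaller dimension,
hence a different shape, and so lies in $N$. Thus the closures of the
descendants are the maximal orbital variety closures in $N$. By the first part
and \ref{3.4}, every component of $N$ is an orbital variety closure. So the
maximal ones are exactly the components.
\end{proof}

\subsection{}\label{3.6}
The definition of $Z_{s,t}$ treats the left and the right differently. The next
lemma recovers $(s,t)$ from $Z_{s,t}$ in a way that treats them alike.

\begin{lemma}
For a left pair $(s,t)$, one has $Z_{s,t}\subset N_{u,v}$ if and only if
$[s,t]\subset[u,v]$.
\end{lemma}
\begin{proof}
We know that $Z_{s,t}\subset N_{s,t}$, and by definition
$Z_{s,t}\not\subset N_{1,t-1}$. Since $N_{u,v}$ increases with $[u,v]$, it
remains to find a point of $Y_{s,t}$ outside $N_{s+1,l}$.

Let $x:=e_{T_{s,t}}$, which lies in $Y_{s,t}$ by \ref{3.4}. The Jordan strings
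of $e_{s+1,t}$ have lengths $\nu_r=\#\{i\in[s+1,t]\ |\ c_i\geq r\}$. Those of
$x_{s+1,t}$ have the same lengths, except that $\nu_a$ and $\nu_{b+1}$ become
$\nu_a-1$ and $\nu_{b+1}+1$. By (L), the only $i\in[s+1,t]$ with $c_i\in[a,b]$
is $t$, so $\nu_a=\nu_{b+1}+1$. The two lengths are merely exchanged, and
$x_{s+1,t}$ is Richardson.

By \ref{3.1}, $x_{s+1,t}$ extends to a Richardson element of $\gm_{s+1,l}$.
Substitute that element for the block $x_{s+1,l}$ of $x$. This does not change
$x_{1,t}$, so the result lies in $Y_{s,t}\setminus N_{s+1,l}$.
\end{proof}

\subsection{}\label{3.7}
By \ref{2.5}, \ref{3.4} and \ref{3.5}, the following proposition completes the
proof of Theorem \ref{2.4}.

\begin{prop}
For a left pair $(s,t)$, the variety $Z_{s,t}$ is an irreducible component of
$N$ if and only if $(s,t)$ satisfies {\rm(R)}.
\end{prop}
\begin{proof}
Mark with a star the objects attached to the reversed sequence
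$(c_l,\ldots,c_1)$, and put $i^*:=l+1-i$. Let $\psi:\gm\to\gm^*$ be the
reflection of matrices in the antidiagonal. It reflects each diagonal block,
and a matrix is similar to its reflection. So $\psi$ is a linear isomorphism
with $\psi(N_{u,v})=N^*_{v^*,u^*}$.

Suppose that $Z_{s,t}$ is a component of $N$. Then $\psi(Z_{s,t})$ is a
component of $N^*$, so by \ref{3.5} it equals $Z^*_{p,q}$ for a left pair
$(p,q)$ of the reversed sequence. Lemma \ref{3.6}, applied to both sequences,
forces $(p,q)=(t^*,s^*)$. Condition (L) for this pair is condition (R) for
$(s,t)$.

Conversely, suppose that $(s,t)$ satisfies (R). Let $Z_{s',t'}$ be a component
of $N$ containing $Z_{s,t}$. By the previous paragraph, $(s',t')$ also
satisfies both (L) and (R). From $Z_{s,t}\subset N_{s',t'}$ and \ref{3.6} we
get
$$s'\leq s<t\leq t'.$$
Passing from $T_\Iscr$ to $T_{s,t}$ lowers the total length of the first $r$
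rows by one if $r\in[a,b]$, and preserves it otherwise. So \ref{3.4} and (B)
give $[a',b']\subset[a,b]$, where $a',b'$ belong to $(s',t')$. That is,
$c_{s'},c_{t'}\in[a,b]$. Now (L) and (R) for $(s,t)$ give $c_{s'}=c_s$ and
$c_{t'}=c_t$. Then (L) and (R) for $(s',t')$ give $s\leq s'$ and $t\geq t'$.
Thus $(s,t)=(s',t')$, and $Z_{s,t}$ is a component.
\end{proof}

\section{\bf On the geometry of the nilradical}

\subsection{}\label{4.1}
We have shown that the irreducible components of $\gm\setminus\bP e$ are the
$Z_{s,t}$ with (L) and (R). They are pairwise distinct by \ref{3.6}, and
$Z_{s,t}$ has codimension $|c_s-c_t|+1$ in $\gm$. The pairs satisfying (L) and
(R) form the set called $\Lambda(d)$ in \cite{BH}. So Section 3 also recovers
the parametrization of the components found there, with their codimensions.

\subsection{}\label{4.2}
The description of $\ov\Vscr_\Iscr$ in \cite{M2} includes one more statement,
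which we did not need. It is proved in \cite[Theorem 2.3]{M2} from
Spaltenstein's theorem that $\gm\cap\Oscr$ is equidimensional; see also
\cite[2.13]{JM}. It follows directly from \ref{3.2}.

\begin{theorem}
The nilradical $\gm$ is the union of the $\Vscr_T$ with
$\tau(T)\supseteq\Iscr$.
\end{theorem}
\begin{proof}
These varieties lie in $\gm$ by \ref{2.2}. Conversely, let $x\in\gm$. For each
$t$, apply \ref{3.2} to $y=x|_{V_{t-1}}$ and $z=x|_{V_t}$, and let $A$ be the
resulting matrix. After a generic change of basis in the span of the $\eps_i$,
$i\in C_t$, the first $j$ columns of each $A_d$ have rank $\min(j,\rk A_d)$.
Hence, for $g$ in a dense open subset of $\GL_{c_1}\times\cdots\times\GL_{c_l}$,
$$\rk\bigl(g^{-1}xg|_{F_{\si_{t-1}+j}}\bigr)^k=\rk y^k+\min(j,\rk A_{d_k})$$
for all $t$, all $k\geq1$ and $0\leq j\leq c_t$. So these conjugates lie in one
set $X_T$, and the entry $\si_{t-1}+j\in C_t$ lies to the right of column $k$
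of $T$ exactly when $j\leq\rk A_{d_k}$. The column number therefore weakly
decreases along each chain, that is, $\tau(T)\supseteq\Iscr$. Finally, $x$ is a
limit of these conjugates and lies in the same nilpotent orbit, so
$x\in\Vscr_T$.
\end{proof}

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\begin{center}
\begin{tabular}{llll}
\ref{2.1}&$\eps_j,\ F_j,\ \Oscr_\lam,\ X_T,\ \Vscr_T,\ e_T$&
\ref{3.1}&$x_{u,v},\ \gm_{u,v},\ N_{u,v},\ N$\\
\ref{2.2}&$C_i,\ c_i,\ \si_i,\ V_i,\ \bP,\ \gm,\ T_\Iscr,\ e,\ \tau(T)$&
\ref{3.2}&$A_d$\\
\ref{2.3}&$\nxt_l,\ \sprev_l,\ \snext_r,\ \sprev_r,$&
\ref{3.3}&$S_t,\ A(x)$\\
&$T_\Iscr(t,\nxt),\ T_\Iscr(t,\prv)$&
\ref{3.4}&$Y_{s,t},\ Z_{s,t}$\\
\ref{2.5}&$a,\ b,$ (L), (R), $T_{s,t}$&
\ref{3.7}&$\psi$
\end{tabular}
\end{center}

\end{document}
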